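\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\ee}{\mathcal{E}}
\newcommand*{\inp}[2]{\langle{#1},\,{#2}\rangle}
\newcommand*{\ob}[1]{{\mathcal R}(#1)}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\D}{\mathbb{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Short proofs for weakly concave operators]
{A short proof of the Wold-type decomposition for weakly concave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Wold-type decomposition of
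Chavan and Stochel for weakly concave operators. It rests on the
Cauchy-Schwarz inequality and the spectral radius formula, and needs neither
their spectral dichotomy nor any theorem on hyponormal operators. We also
prove their Berger-Shaw-type theorem and trace formula directly, without the
Berger-Shaw theorem, the Fredholm index or the principal function. Both
proofs extend to the classes $\mathcal A_k$ for which the results are known.
Finally, we show that the analyticity assumption in the second theorem can be
dropped.
\end{abstract}

\maketitle

\section{Introduction}
We write $\zbb_+=\{0,1,2,\ldots\}$, and $\D$ for the open unit disc.
Throughout, $\hh$ is a complex Hilbert space and $\mathcal B(\hh)$ is the
algebra of its bounded operators. The range, spectrum, approximate point
spectrum and spectral radius of $T\in\mathcal B(\hh)$ are denoted by $\ob{T}$,
$\sigma(T)$, $\sigma_{ap}(T)$ and $r(T)$. The symbols $\|\cdot\|_1$ and
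$\|\cdot\|_2$ denote the trace norm and the Hilbert-Schmidt norm, $\bigvee$
denotes the closed linear span, and $[X,Y]=XY-YX$. All projections are
orthogonal.

An operator $T$ is an {\it expansion} if $T^*T\Ge I$, and is {\it hyponormal}
if $[T^*,T]\Ge 0$. It is {\it finitely cyclic} if
$\hh=\bigvee_{n\in\zbb_+}T^n\mathcal M$ for a finite dimensional subspace
$\mathcal M$. If $\ker T^*$, whatever its dimension, generates $\hh$ in this
way, then $T$ has the {\it wandering subspace property}. When $T$ is
left-invertible, its {\it Cauchy dual} is $T'=T(T^*T)^{-1}$, and we put
\begin{align*}
\hh_u=\bigcap_{n=0}^\infty \ob{T^n},\qquad
\hh_u'=\bigcap_{n=0}^\infty \ob{T'^n}.
\end{align*}
One calls $T$ {\it analytic} if $\hh_u=\{0\}$.

Richter \cite{R} proved the wandering subspace property for analytic {\it
concave} operators, that is, those with $T^{*2}T^2-2T^*T+I\Le 0$. Shimorin
\cite{S01} introduced the Cauchy dual and obtained a Wold-type decomposition
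for all concave operators. Chavan and Stochel \cite{CS} then considered the
larger class of weakly concave operators (Definition~\ref{def} below). Our
purpose is to simplify the proofs of their two main theorems.\footnote{Numbered
references to \cite{CS} follow the arXiv version.}

\begin{theorem}[{\cite[Theorem 1.2]{CS}}]\label{wold}
For every weakly concave $T\in\mathcal B(\hh)$, the space $\hh_u'$ is
contained in $\hh_u$ and reduces $T$. The restriction of $T$ to $\hh_u'$ is
unitary, and its restriction to $(\hh_u')^\perp$ has the wandering subspace
property.
\end{theorem}

The proof in \cite{CS} treats invertible $T$ separately. In the remaining
case, a spectral dichotomy for left inverses and two of its corollaries give
$\sigma_{ap}(T')=\partial\D$, from which the spectrum of $T'|_{\hh_u'}$ is
shown to lie in $\partial\D$. This restriction is hyponormal, hence unitary by
a theorem of Stampfli \cite{St65}. Two further results show that $\hh_u'$
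reduces $T'$ and then $T$.

Our starting point is that {\it the inverse of $T'|_{\hh_u'}$ is
$T^*|_{\hh_u'}$}. Its powers are therefore controlled by $r(T)$, and nothing
has to be known about the spectrum of $T'$. The defining inequality of weak
concavity makes the norms along the orbits of $T^*$ in $\hh_u'$
logarithmically convex. Since they cannot grow exponentially, $T=T'$ on
$\hh_u'$, and the theorem follows.

\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{bst}
If a weakly concave $T\in\mathcal B(\hh)$ is analytic and finitely cyclic,
then $[T^*,T]$ and $[T'^*,T']$ are of trace class. For $X\in\{T,T'\}$ and all
polynomials $p,q$ in $z$ and $\bar z$,
\begin{align}\label{trace}
\tr\,[p(X,X^*),q(X,X^*)]=\frac{\dim\ker T^*}{\pi}\int_{\D}
\Big(\frac{\partial p}{\partial\bar z}\frac{\partial q}{\partial z}
-\frac{\partial p}{\partial z}\frac{\partial q}{\partial\bar z}\Big)\,dA,
\end{align}
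where $dA$ is area measure.
\end{theorem}

The order of the factors in $p(X,X^*)$ and $q(X,X^*)$ is immaterial, as the
proof will show. In \cite{CS}, Theorem~\ref{bst} is derived from the
Berger-Shaw theorem \cite{BS}, the essential spectra and index functions of
$T$ and $T'$, and the Carey-Pincus theory of principal functions \cite{CP}. We
replace these by one Hilbert-Schmidt estimate and the computation of the trace
of a finite rank operator. The only facts we take for granted in proving
Theorems~\ref{wold} and \ref{bst} are textbook ones (see \cite{Co,Si}). For
the first, they are the inclusion $\partial\sigma(T)\subseteq\sigma_{ap}(T)$
and the formula $r(T)=\lim\|T^n\|^{1/n}$. For the second, we also use basic
properties of the trace, the diagonalization of compact selfadjoint operators,
and the equality of norm and spectral radius for normal elements of a
$C^*$-algebra.

Several of the ideas are borrowed. Lemma~\ref{dual} is due to Shimorin
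\cite[Lemma~2.1 and Proposition~2.7]{S01}. The strategy of studying $T'$ on
$\hh_u'$, and of passing to a hyponormal finite rank perturbation of $T'$, is
that of \cite{CS}, which builds on \cite{S01,C07}. Logarithmic convexity of
orbits is the classical tool for showing that the norm of a hyponormal or
paranormal operator equals its spectral radius \cite{St62,ISY,F}. The estimate
\eqref{hs} is the elementary first step of the Berger-Shaw argument \cite{BS}.
Lemma~\ref{formula} is a special case of the theory of Helton and Howe
\cite{HH}, and the observation \eqref{zero} in its proof is theirs. All of
these are proved below. We know of no earlier proofs of the two theorems
besides those in \cite{CS}. The recent papers \cite{K,Su} on Wold-type
decompositions concern the different class of expansive $m$-concave operators.

Section~\ref{Sec.2} contains the definition of weak concavity and the
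identities that we need. Both theorems are proved in Section~\ref{Sec.3}.
Section~\ref{Sec.4}, on which those proofs do not depend, covers the classes
$\mathcal A_k$ of \cite{CS} and removes the analyticity assumption from
Theorem~\ref{bst}.

\section{\label{Sec.2}The Cauchy dual and weak concavity}
Let $T\in\mathcal B(\hh)$ be left-invertible. Put $\ee=\ker T^*$, and let $P$
be the projection onto $\ee^\perp=\ob{T}=\ob{T'}$. The definition of $T'$
gives
\begin{align}\label{id}
T^*T'=I,\qquad T'T^*=TT'^*=P,\qquad T'^*T'=(T^*T)^{-1}.
\end{align}
Moreover, $(T')'=T$ and $\ker T'^*=\ee$.

\begin{lemma}\label{dual}
For $n\Ge1$, we have
$\ob{T'^n}=\big(\bigvee_{j=0}^{n-1}T^j\ee\big)^\perp$. Consequently,
$\hh_u'=\big(\bigvee_{j\in\zbb_+}T^j\ee\big)^\perp$.
\end{lemma}

\begin{proof}
If $x=T'^ny$, then $T^{*j}x=T'^{n-j}y\perp\ee$ for $j<n$. Conversely, if
$T^{*j}x\perp\ee$ for $j<n$, then $T^{*j}x=T'T^{*(j+1)}x$ for these $j$, and
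so $x=T'^nT^{*n}x$.
\end{proof}

\begin{definition}[{\cite[Definition 2.1]{CS}}]\label{def}
An expansion $T\in\mathcal B(\hh)$ is {\it weakly concave} if
$\sigma_{ap}(T)\subseteq\partial\D$ and $\|T'T^*h\|\Le\|T'Th\|$ for all
$h\in\hh$.
\end{definition}

By \eqref{id}, the last condition reads
\begin{align}\label{wc}
\|Ph\|\Le\|T'Th\|,\quad h\in\hh.
\end{align}
For an expansion, the condition $\sigma_{ap}(T)\subseteq\partial\D$ is
equivalent to $r(T)\Le1$. Indeed, $\sigma_{ap}(T)$ misses $\D$ and contains
$\partial\sigma(T)$.

\section{\label{Sec.3}Proofs of Theorems~\ref{wold} and \ref{bst}}

\begin{proof}[Proof of Theorem~{\em\ref{wold}}]
The space $\hh_u'$ lies in $\ob{T}$ and is invariant for $T'$. By
Lemma~\ref{dual}, it is closed and invariant for $T^*$. Hence, by \eqref{id},
$T'$ and $T^*$ restrict to mutually inverse maps of $\hh_u'$. Given
$y\in\hh_u'$, write $y=Th$. Since $T^*y\in\ob{T}$, the inequality \eqref{wc}
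yields
\begin{align}\label{key}
\|y\|^2=\inp{h}{T^*y}=\inp{Ph}{T^*y}\Le\|T'y\|\,\|T^*y\|.
\end{align}

Fix a nonzero $x\in\hh_u'$ and set $x_n=T^{*n}T'x$, so that $x_0=T'x$ and
$x_1=x$. By \eqref{key} with $y=x_n$, $n\Ge1$, the ratios
$\|x_{n+1}\|/\|x_n\|$ are nondecreasing. Therefore
\begin{align*}
\Big(\frac{\|x\|}{\|T'x\|}\Big)^n\Le\frac{\|x_n\|}{\|x_0\|}\Le\|T^n\|,
\quad n\Ge1.
\end{align*}
Taking $n$th roots and using $r(T)\Le1$, we get $\|x\|\Le\|T'x\|$, that is,
$\inp{(I-(T^*T)^{-1})x}{x}\Le0$. As $I-(T^*T)^{-1}\Ge0$, this forces
$(T^*T)^{-1}x=x$, and so $T'x=Tx$.

Thus $T$ and $T^*$ restrict to mutually inverse maps of $\hh_u'$. This means
that $\hh_u'$ reduces $T$ to a unitary operator, and it gives
$\hh_u'=T^n\hh_u'\subseteq\ob{T^n}$ for all $n$. Finally,
$(\hh_u')^\perp=\bigvee_{n\in\zbb_+}T^n\ee$ by Lemma~\ref{dual}. Since $\ee$
is the kernel of the adjoint of $T|_{(\hh_u')^\perp}$, this restriction has
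the wandering subspace property.
\end{proof}

\begin{remark}\label{only}
The inequality \eqref{wc} served only to obtain
$\|y\|^2\Le\|T'y\|\|T^*y\|$ for $y\in\hh_u'$. Conversely, this holds with
equality whenever $\hh_u'$ reduces $T$ to a unitary operator. So, among
expansions with $r(T)\Le1$, it characterizes those that satisfy the conclusion
of Theorem~\ref{wold}.
\hfill$\diamondsuit$
\end{remark}

We turn to Theorem~\ref{bst}. Denote by $\widehat X$ the image of
$X\in\mathcal B(\hh)$ in the Calkin algebra, the quotient of $\mathcal B(\hh)$
by the compact operators. Set $Q=I-P$ and $\nu=\dim\ee$.

\begin{lemma}\label{formula}
Let $T$ be left-invertible with $\nu<\infty$. If $[T'^*,T']$ is of trace class
and $T^*T-I$ is compact, then $[T^*,T]$ is of trace class and \eqref{trace}
holds.
\end{lemma}

\begin{proof}
Put $L=T'^*$, and let $\mathfrak A$ be the unital $*$-algebra generated by
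$T'$, $L$ and $(LT')^{-1}$. These generators commute modulo the trace class,
so every commutator in $\mathfrak A$ is of trace class. This applies to
$[T^*,T]$, because $T=T'(LT')^{-1}\in\mathfrak A$. Next,
\begin{align}\label{zero}
\tr\,[K,Y]=0\quad\text{if $K,Y\in\mathfrak A$ and $K$ is compact.}
\end{align}
Indeed, on taking real and imaginary parts we may assume that $K=K^*$. Then
$[K,Y]$ has zero diagonal in an orthonormal basis of eigenvectors of $K$. It
follows that, for $X,Y\in\mathfrak A$, the number $\tr\,[X,Y]$ depends only on
$\widehat X$ and $\widehat Y$.

Since $T^*T-I$ and $Q$ are compact, \eqref{id} shows that
$t:=\widehat T=\widehat{T'}$ is unitary. Define $T_m=T^m$ for $m\Ge0$ and
$T_m=L^{-m}$ for $m<0$, so that $\widehat{T_m}=t^m$. By bilinearity, it
suffices to prove \eqref{trace} for monomials $p,q$. These agree on
$\partial\D$ with $z^m,z^n$ for some $m,n\in\zbb$, and the left side of
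\eqref{trace} equals $\tr\,[T_m,T_n]$ for both choices of $X$. By Stokes'
theorem, the right side is $\frac{\nu}{2\pi i}\int_{\partial\D}p\,dq$. So we
have to check that
\begin{align}\label{mono}
\tr\,[T_m,T_n]=
\begin{cases} n\nu&\text{if } m+n=0,\\ 0&\text{otherwise.}\end{cases}
\end{align}
This is clear if $mn\Ge0$. By antisymmetry, we may assume that $m=-j<0<n$.
From $LT=I$ and $TL=P$ we get $[L^j,T]=QL^{j-1}$, whence
\begin{align*}
\tr\,[L^j,T^n]=\sum_{l=0}^{n-1}\tr\big(T^lQL^{j-1}T^{n-1-l}\big)
=n\tr\big(QL^{j-1}T^{n-1}Q\big).
\end{align*}
As $QT=0$ and $LQ=0$, the last operator is $Q$ if $j=n$ and is $0$ otherwise.
This proves \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{bst}}]
If $\mathcal M$ is a finite dimensional subspace generating $\hh$ under $T$,
then $QT=0$ gives $\ee=Q\mathcal M$. Thus $\nu<\infty$. It remains to verify
the other two hypotheses of Lemma~\ref{formula}.

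Substituting $h=T'^*y$ in \eqref{wc} gives $\|PT'^*y\|\Le\|T'Py\|$, so
$B:=T'P$ is hyponormal. Since $T'-B=T'Q$ has finite rank, so does
$F:=[B^*,B]-[T'^*,T']$. Let $\Pi_n$ be the projection onto the finite
dimensional space $\bigvee_{j=0}^{n-1}T'^j\ee$. By Lemma~\ref{dual} applied to
$T'$, we have $\ker\Pi_n=\ob{T^n}$, and analyticity gives $\Pi_n\nearrow I$.
The contraction $(I-\Pi_n)T'\Pi_n$ has range in $(I-\Pi_n)T'^n\ee$, so its
rank is at most $\nu$. Hence
\begin{align}\label{hs}
\begin{aligned}
\tr\big(\Pi_n[T'^*,T']\Pi_n\big)&=\|T'\Pi_n\|_2^2-\|\Pi_nT'\|_2^2\\
&\Le\|T'\Pi_n\|_2^2-\|\Pi_nT'\Pi_n\|_2^2
=\|(I-\Pi_n)T'\Pi_n\|_2^2\Le\nu.
\end{aligned}
\end{align}
The positive operator $[B^*,B]$ therefore has trace at most $\nu+\|F\|_1$, and
$[T'^*,T']$ is of trace class.

In particular, $\widehat{T'}$ is normal, and hence so is $t=\widehat T$,
because $T=T'(T'^*T')^{-1}$. Thus $\|t\|=r(t)\Le r(T)\Le1$. Since also
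$t^*t\Ge1$, we obtain $t^*t=1$, which says that $T^*T-I$ is compact.
\end{proof}

\section{\label{Sec.4}Extensions to the classes $\mathcal A_k$}
Put $\mathcal N_k=\ob{T'^k}$ for $k\in\zbb_+$ and $\mathcal N_\infty=\hh_u'$.
As in \cite[Definition~6.1]{CS}, an expansion $T$ with
$\sigma_{ap}(T)\subseteq\partial\D$ is {\it of class $\mathcal A_k$} if
$T'|_{\mathcal N_k}$ is hyponormal. The substitution $h=T'^*y$ used above is
reversible, because $T'^*$ is onto. So $\mathcal A_1$ is the class of weakly
concave operators.

\begin{theorem}[{\cite[Theorem 6.2]{CS}}]\label{wold-k}
The conclusion of Theorem~{\em\ref{wold}} holds for every $T$ of class
$\mathcal A_k$, $k\in\zbb_+\cup\{\infty\}$.
\end{theorem}

\begin{proof}
Let $R=T'|_{\mathcal N_k}$ and $y\in\hh_u'$. Then $y$ and $T^*y$ lie in
$\mathcal N_k$ and $y=RT^*y$. Hence
$\|y\|^2=\inp{T^*y}{R^*y}\Le\|T^*y\|\|T'y\|$, and Remark~\ref{only} applies.
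\end{proof}

Now let $T$ be of class $\mathcal A_k$ with $k$ and $\nu$ finite. By
Lemma~\ref{dual}, $\mathcal N_k$ has codimension at most $k\nu$, so
\begin{align}\label{Bk}
B:=T'|_{\mathcal N_k}\oplus0\ \text{ is hyponormal and $T'-B$ has finite rank.}
\end{align}
With this $B$, the proof of Theorem~\ref{bst} goes through unchanged. This
recovers \cite[Theorem~6.4]{CS}, which extends Theorem~\ref{bst} to
$\mathcal A_k$ for finite $k$. A variant of the argument gives more.

\begin{theorem}\label{bst-k}
The conclusion of Theorem~{\em\ref{bst}} holds for every $T$ of class
$\mathcal A_k$, $k\in\zbb_+$, such that $\dim\ker T^*<\infty$.
\end{theorem}

\begin{proof}
We again verify the hypotheses of Lemma~\ref{formula}. They are trivial if
$\dim\hh<\infty$, so assume otherwise, and represent the Calkin algebra
faithfully and unitally on a Hilbert space. Then $t=\widehat T$ is an
invertible expansion with $r(t)\Le1$, and $t'=\widehat B$ is invertible and
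hyponormal, with $B$ as in \eqref{Bk}. By Theorem~\ref{wold-k}, $t$ is
unitary. Thus $T^*T-I$ is compact, and so is the positive operator
$K=I-T'^*T'$.

Write $T'=V(I-K)^{1/2}$, where $V$ is an isometry with $VV^*=P$. Then
$[T'^*,T']=Q+VKV^*-K$, so
\begin{align*}
0\Le H:=[B^*,B]=VKV^*-K+F
\end{align*}
for some finite rank operator $F$. Let
$\lambda_1\Ge\lambda_2\Ge\cdots$ be the nonzero eigenvalues of $K$, counted
with multiplicity and followed by zeros if there are finitely many. Let
$e_1,e_2,\ldots$ be corresponding orthonormal eigenvectors. Computing the
trace in an eigenbasis of $K$ gives Ky Fan's inequality \cite{Fan}: if
$0\Le Y\Le I$ and $Y$ has rank at most $N$, then
$\tr(KY)\Le\lambda_1+\cdots+\lambda_N$.

Take a projection $G$ of finite rank $j$, and let $\Pi$ be the projection onto
the span of $\ob{G}$ and $e_1,\ldots,e_m$. Ky Fan's inequality with
$Y=V^*\Pi V$ and $N=m+j$ yields
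\begin{align*}
\tr(GHG)\Le\tr(\Pi H\Pi)
\Le\sum_{l=1}^{m+j}\lambda_l-\sum_{l=1}^m\lambda_l+\|F\|_1
\Le j\lambda_{m+1}+\|F\|_1.
\end{align*}
Letting $m\to\infty$, we get $\tr(GHG)\Le\|F\|_1$ for every $G$. Hence $H$,
and with it $[T'^*,T']$, is of trace class.
\end{proof}

It is shown in \cite[Example~6.7]{CS} that Theorem~\ref{bst} fails for
$\mathcal A_\infty$. The following example shows that even the compactness of
$T^*T-I$ may fail there.

\begin{example}
Define $W$ on $\ell^2(\zbb_+)$ by $We_n=w_ne_{n+1}$, where $\{e_n\}$ is the
standard basis, $w_n=2$ if $n$ is a perfect square, and $w_n=1$ otherwise.
Then $W$ is an analytic cyclic expansion. Any $m$ consecutive integers include
at most $\sqrt m+1$ squares, so $\|W^m\|\Le2^{\sqrt m+1}$ and $r(W)\Le1$. As
$W'$ is also a unilateral weighted shift, $\hh_u'=\{0\}$, and $W$ is of class
$\mathcal A_\infty$. However, $3$ is an eigenvalue of $W^*W-I$ of infinite
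multiplicity, so $W$ is not a compact perturbation of any isometry. The answer
to \cite[Question~6.8]{CS}, which asks whether such operators are, up to
unitary equivalence, compact perturbations of powers of the unilateral shift,
is therefore negative.
\hfill$\diamondsuit$
\end{example}

\end{document}
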